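\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\varepsilon}
\newcommand{\Hm}{\mathcal{H}^{m-2}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Energy identity and no necks in all dimensions]{Energy identity and no neck property for $\var$-harmonic and $\alpha$-harmonic maps into homogeneous targets in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
\textsc{Abstract.} We extend the energy identity and the no-neck property for $\var$- and $\alpha$-harmonic maps into homogeneous manifolds from surfaces to domains of any dimension. For $\var$-harmonic maps the fourth order part of the energy has to tend to zero. For $\alpha$-harmonic maps nothing extra is assumed, but each bubble is counted with a weight determined by its radius. Examples with spherical targets show that from dimension three on neither modification can be avoided.
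\end{quote}

\section{Introduction}

Let $(M^m,g)$, $m\ge2$, and $N\subset\R^l$ be closed connected Riemannian manifolds. Harmonic maps are the critical points of $E_0[u]=\frac12\int_M|\nabla u|^2$. Sacks and Uhlenbeck \cite{SU} and Lamm \cite{La1} regularised this energy by
\[
\bar E_\alpha[u]=\frac12\int_M\big((1+|\nabla u|^2)^\alpha-1\big),\qquad
\tilde E_\var[u]=\frac12\int_M\big(|\nabla u|^2+\var|\Delta u|^2\big),
\]
where $\alpha>1$ and $\var>0$. The critical points, in $W^{1,2\alpha}(M,N)$ and $W^{2,2}(M,N)$ respectively, are called $\alpha$-harmonic and $\var$-harmonic. They are \emph{stationary} if they are also critical for variations of the domain. Every smooth critical point is stationary.

When $m=2$, sequences of bounded energy with $\alpha\to1$ or $\var\to0$ form bubbles at finitely many points, and one asks whether energy or oscillation is lost between the bubbles. For round spheres, Lamm \cite{La1} proved the energy identity in the $\var$-case, and Li and Zhu \cite{LZ} proved it together with the no-neck property in the $\alpha$-case. Bayer and Roberts \cite{BR} obtained both properties, for both approximations, for all homogeneous targets; see also \cite{Sc}. In the $\var$-case they use an \emph{equivariant} embedding, one for which the isometries of $N$ extend to a representation in $O(l)$. Such embeddings exist by \cite{Mo}. For general targets the identity holds under an entropy condition \cite{La2} but can fail otherwise \cite{LW2,BR}, and the loss is computed in \cite{LW1,Ro}. Di Matteo and Lamm \cite{DL} treat approximations of the $n$-energy on $n$-manifolds. All of these results concern the conformal dimension, in which energy concentrates at points.

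When $m\ge3$, Lin \cite{Lin} showed that the energy of stationary harmonic maps concentrates on an $(m-2)$-rectifiable set. Its density is a sum of bubble energies, by Lin and Rivi\`ere \cite{LR} for spheres and by Naber and Valtorta \cite{NV} in general. The Ginzburg--Landau approximation is treated in \cite{XL}. We know of no such result for $\tilde E_\var$ or $\bar E_\alpha$, and each presents a new difficulty. The term $\var|\Delta u|^2$ enters the monotonicity formula with the wrong sign, and there is no small energy regularity theorem uniform in $\var$. In the $\alpha$-case the factor $(1+|\nabla u|^2)^{\alpha-1}$ in the conservation law need not tend to $1$ on the bubbles.

We extend the theorems of Bayer and Roberts to every dimension. Discs in $\R^2$ are denoted by $D_r$, and $S^2=\R^2\cup\{\infty\}$.

\begin{theorem}[Energy identity and no neck property for $\var$-harmonic maps]\label{thm:eps}
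Let $N$ be homogeneous and equivariantly embedded. Let $u_k:M^m\to N$ be stationary $\var_k$-harmonic maps with $\var_k\to0$, $\sup_k\tilde E_{\var_k}[u_k]<\infty$ and
\begin{equation}\label{eq:hyp}
\var_k\int_M|\Delta u_k|^2\to0 .
\end{equation}
Then a subsequence converges weakly in $W^{1,2}$ to a weakly harmonic map $u_0$, and its energy densities converge as measures to
\[
\tfrac12|\nabla u_0|^2\,dv_g+\theta\,\Hm\llcorner\Sigma ,
\]
where $\theta>0$ and $\Sigma$ is countably $(m-2)$-rectifiable with $\Hm(\Sigma)<\infty$.

Moreover $\Hm$-almost every $x\in\Sigma$ is a Lebesgue point of $u_0$ and has the following property. Take normal coordinates $(y,z)\in\R^{m-2}\times\R^2$ at $x$ with $T_x\Sigma=\{z=0\}$. Along a further subsequence there are radii $\rho_k\to0$, points $|y_k|<\rho_k$, non-trivial harmonic maps $\omega^1,\dots,\omega^{j_0}:S^2\to N$, and $z_k^j\in\R^2$, $t_k^j>0$ with $|z_k^j|+t_k^j=o(\rho_k)$, such that
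\begin{equation}\label{eq:tree}
\begin{gathered}
u_k(y_k,z_k^j+t_k^j\,\cdot)\rightharpoonup\omega^j\quad\text{in }W^{1,2}_\loc(\R^2),\\
\frac{t_k^i}{t_k^j}+\frac{t_k^j}{t_k^i}+\frac{|z_k^i-z_k^j|}{t_k^i+t_k^j}\to\infty\quad\text{for }i\ne j,
\end{gathered}
\end{equation}
and such that the remainder
\begin{equation}\label{eq:rem}
\Psi_k(z)=u_k(y_k,z)-u_0(x)-\sum_j\Big[\omega^j\Big(\frac{z-z_k^j}{t_k^j}\Big)-\omega^j(\infty)\Big]
\end{equation}
satisfies the following.
\begin{itemize}[leftmargin=*]
\item \textbf{The energy identity}
\[
\theta(x)=\sum_jE_0[\omega^j]\qquad\text{and}\qquad\int_{D_{\rho_k}}|\nabla\Psi_k|^2\to0 .
\]
\item \textbf{The no-neck property}
\[
\|\Psi_k\|_{L^\infty(D_{\rho_k})}\to0 .
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Energy identity and no neck property for $\alpha$-harmonic maps]\label{thm:alpha}
Let $N$ be homogeneous, and let $u_k:M^m\to N$ be stationary $\alpha_k$-harmonic maps with $\alpha_k\to1$ and $\sup_k\bar E_{\alpha_k}[u_k]<\infty$. Then all conclusions of Theorem \ref{thm:eps} hold, except that the formula for the density becomes
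\[
\theta(x)=\sum_jw_jE_0[\omega^j],\qquad w_j=\lim_{k\to\infty}(t_k^j)^{2-2\alpha_k}\in[1,\infty).
\]
If $\bar E_{\alpha_k}[u_k]-E_0[u_k]\to0$, the discs can be chosen so that all $w_j=1$.
\end{theorem}

\begin{remark}
The discs $\{y_k\}\times D_{\rho_k}$ are typical: $y_k$ can be chosen in any prescribed sets which fill a fixed positive proportion of $\{|y|<\rho_k\}$. We do not claim that the bubbles are independent of this choice.
\end{remark}

For $m=2$, both \eqref{eq:hyp} and $\bar E_{\alpha_k}[u_k]-E_0[u_k]\to0$ hold automatically by \cite{BR}, and the statements reduce to the ones proved there. Condition \eqref{eq:hyp} is weaker than the entropy condition of \cite{La2}. It holds, for instance, for minimisers in a homotopy class of maps from a $3$-manifold, since $\inf\tilde E_\var\to\inf E_0$ in the class. The weights $w_j$ are those of Li and Wang \cite{LW1}, in whose formula for surfaces and general targets they appear squared.

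One would like to remove \eqref{eq:hyp} and the weights in all dimensions. This is impossible, even for spheres and in a fixed homotopy class.

\begin{theorem}[Counterexamples]\label{thm:ex}
Let $m\ge3$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For every real $w\ge1$ there are continuous maps $u_k:T^{m-2}\times S^2\to S^2$ as in Theorem \ref{thm:alpha}, all homotopic to the projection, for which $\Sigma=T^{m-2}\times\{z_0\}$ and $\theta\equiv4\pi w$. There is one bubble, with energy $4\pi$ and weight $w$.
\item There are continuous, null-homotopic, stationary $\var_k$-harmonic maps $T^m\to S^4$ with $\var_k\to0$ which converge weakly to a constant, and whose energy densities converge to a positive multiple of the volume measure.
\end{enumerate}
\end{theorem}

For $w\notin\mathbb N$ the density in (a) is not a sum of energies of harmonic maps $S^2\to S^2$. In (b) the lost energy is not even concentrated on a null set.

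We treat the two approximations together, and use no regularity theory for either. The conservation laws of H\'elein \cite{He} and of \cite{BR} let us compare $u_k$ with a harmonic function on every ball. An exit time covering, as in \cite{CP,AM}, then shows that almost all the energy lies in balls on which $u_k$ oscillates. The use of tangent planes, slices and Allard's constancy lemma follows \cite{Lin,LR}. In the $\var$-case the missing monotonicity formula is replaced by a dimension reduction in the manner of Federer.

\section{Conservation laws for $\var$-harmonic and $\alpha$-harmonic maps}

Since $N$ is homogeneous, there are finitely many Killing fields $X_a$ and smooth tangent fields $Y_a$ with
\begin{equation}\label{eq:frame}
V=\sum_a\langle V,X_a\rangle Y_a\qquad\text{for all }V\in TN,
\end{equation}
and $u\in W^{1,2}$ is weakly harmonic if and only if $\Div\langle\nabla u,X_a(u)\rangle=0$ for all $a$; see \cite{He}. We extend the $Y_a$ to Lipschitz maps on $\R^l$. For the Lorentz space $L^{2,1}$ we use $\|F\|_{L^{2,1}}=\int_0^\infty|\{|F|>\lambda\}|^{1/2}d\lambda$.

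The following class contains both approximations and is closed under blow-up.

\begin{definition}
Let $U\subset\R^m$ be a ball with metrics $g_k\to g$ in $C^\infty(\bar U)$. Let $2\le p_k\to2$, let $s_k\to s$ in $[0,1]$, and for $u_k\in W^{1,p_k}(U,N)$ put
\[
G_k=(s_k^2+|\nabla u_k|^2)^{1/2},\qquad T_k=G_k^{p_k}g_k-p_kG_k^{p_k-2}\langle du_k\otimes du_k\rangle .
\]
The sequence is \emph{admissible} if $\int_UG_k^{p_k}$ is bounded and there are vector fields $R_k=(R_{k,a})_a$ and measures $\sigma_k\ge0$ with
\begin{gather}
\Div\big(G_k^{p_k-2}\langle\nabla u_k,X_a(u_k)\rangle-R_{k,a}\big)=0,\tag{C}\label{C}\\
\Big|\int_UT_k:\nabla\xi\Big|\le\int_U(|\xi|+|\nabla\xi|)\,d\sigma_k\quad\text{for all }\xi\in C_c^1(U,\R^m),\tag{S}\label{S}
\end{gather}
and it is of one of two types:
\begin{itemize}[leftmargin=*]
\item type $\var$: $p_k=2$, $s_k=0$ and $\|R_k\|_{L^2}+\sigma_k(U)\to0$;
\item type $\alpha$: $p_k>2$, $s_k^{p_k-2}\to1$, $R_k=0$ and $\sigma_k=0$.
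\end{itemize}
Put $H_k=(p_k-2)G_k+|R_k|$. The sequence is \emph{strongly admissible} if also $\|H_k\|_{L^{2,1}}\to0$. A sequence is admissible on $\R^m$ if it is so on every ball.
\end{definition}

In both types $\|H_k\|_{L^{p_k}}\to0$, and $G_k^{p_k-2}\ge\frac12$ for large $k$. Rescaling by a factor $r$ multiplies $G,H,R,s$ by $r$ and the energy by $r^{p-m}$. It preserves \eqref{C} and, after rescaling $\sigma$, also \eqref{S}. By a diagonal argument, rescaling by factors which tend to $0$ slowly enough preserves admissibility and strong admissibility, provided the rescaled energies stay locally bounded. For type $\var$ on $\R^m$ the same is true of factors tending slowly to $\infty$.

\begin{lemma}\label{lem:adm}
In every coordinate ball the sequences of Theorems \ref{thm:eps} and \ref{thm:alpha} are strongly admissible, of type $\var$ and of type $\alpha$ respectively.
\end{lemma}

\begin{proof}
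We drop the index $k$. In the $\alpha$-case take $p=2\alpha$ and $s=1$. Testing the equation with $\phi X_a(u)$ gives \eqref{C}, because $X_a$ is Killing, and stationarity is \eqref{S}. By Cauchy--Schwarz,
\[
\|G\|_{L^{2,1}}\le C+\Big(\int_1^\infty\lambda^{p-1}|\{G>\lambda\}|\,d\lambda\Big)^{1/2}\Big(\int_1^\infty\lambda^{1-p}d\lambda\Big)^{1/2}\le\frac C{\sqrt{p-2}},
\]
so $\|H\|_{L^{2,1}}\to0$.

In the $\var$-case put $\Gamma=1+\|\Delta u\|_{L^2}$. Then $\sqrt\var\,\Gamma\to0$ by \eqref{eq:hyp}. Also $\|u\|_{W^{2,2}}\le C\Gamma$, and $\|\nabla u\|_{L^4}^2\le C\Gamma$ by the Gagliardo--Nirenberg inequality. By equivariance $X_a(u)=\eta u$ for an antisymmetric matrix $\eta$. Put $J=\langle\nabla u,\eta u\rangle$. Testing with $\phi\,\eta u$ gives the conservation law of \cite{BR}, which we write as
\[
(1-\var\Delta)\Div J=\Div W,\qquad W=-2\var\langle\Delta u,\eta\nabla u\rangle .
\]
Define
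\[
R_a=\nabla\Delta^{-1}\Div J=\nabla(1-\var\Delta)^{-1}\Delta^{-1}\Div W .
\]
Then \eqref{C} holds. The operator $(1-\var\Delta)^{-1}$ is a contraction on $L^{4/3}(M)$ and commutes with $(1-\Delta)^{1/2}$, so it is uniformly bounded on $W^{1,4/3}(M)$. The two expressions for $R_a$ and the Calder\'on--Zygmund estimates therefore give
\[
\|R_a\|_{L^4}\le C\Gamma^{1/2},\qquad\|R_a\|_{L^{4/3}}\le C\var\|\Delta u\|_{L^2}\|\nabla u\|_{L^4}\le C\var\Gamma^{3/2}.
\]
By interpolation $\|R_a\|_{L^{2,1}}\le C\|R_a\|_{L^4}^{1/2}\|R_a\|_{L^{4/3}}^{1/2}\le C\sqrt\var\,\Gamma\to0$.

For a smooth vector field $\xi$, stationarity gives
\[
\Big|\int T:\nabla\xi\Big|\le C\var\int|\Delta u|\big(|\nabla^2u||\nabla\xi|+|\nabla u||\nabla^2\xi|\big)\le C\var\Gamma^2\|\xi\|_{C^1}+C\var\Gamma\|\xi\|_{C^2}.
\]
Since $\Div T=-2\langle\Delta u,\nabla u\rangle$, we also have $|\int T:\nabla\xi|\le C\Gamma\|\xi\|_{C^0}$. Given $\xi\in C^1$, apply the first bound to a mollification $\xi'$ of $\xi$ at scale $\sqrt\var$, and the second to $\xi-\xi'$. This yields
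\[
\Big|\int T:\nabla\xi\Big|\le C(\var\Gamma^2+\sqrt\var\,\Gamma)\|\xi\|_{C^1}.
\]
The Hahn--Banach and Riesz theorems now give \eqref{S} with $\sigma_k(M)\to0$.
\end{proof}

\section{Energy bound away from the bubbles}

We consider an admissible sequence, take $k$ large and usually drop it. Balls are coordinate balls, and $u_B$ is the mean of $u$ over $B$. Let $q=2-\frac1{m+1}$. Since $\frac2q-\frac1m<1$, we can fix $\kappa<\frac{mq}{m-q}$ and $\ell>1$ with $\frac1q+\frac1\kappa<\frac1\ell$. For a ball $B$ of radius $r$ set
\begin{gather*}
\lambda(B)=\Big(\fint_BG^q\Big)^{1/q},\qquad\E(B)=\Big(\fint_BH^q\Big)^{1/q},\\
b(B)=\Big(\fint_B|u-u_B|^\kappa\Big)^{1/\kappa},\qquad b_1(B)=\fint_B|u-u_B| .
\end{gather*}
The Sobolev--Poincar\'e inequality and interpolation give $\tau\in(0,1)$ with
\begin{equation}\label{eq:b}
b_1\le b\le C\min\{1,r\lambda\},\qquad b\le Cb_1^\tau(r\lambda)^{1-\tau}.
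\end{equation}
Extend $G$ and $H$ by zero, and put $f(x)=\sup_{B\ni x}\lambda(B)$ and $h(x)=\sup_{B\ni x}\E(B)$. Since $q<2$, the maximal theorem gives $\int f^p\le C$ and $\|h\|_{L^p}\to0$. In the strongly admissible case also $\|h\|_{L^{2,1}}\to0$.

The next two lemmas use only \eqref{C}, the closeness of $p$ to $2$, and the fact that $R=0$ unless $p=2$.

\begin{lemma}\label{lem:comp}
Let $B\subset U$ have radius $r$, and let $v$ be the $g_k$-harmonic function with $u-v\in W^{1,2}_0(B)$. Then
\begin{gather*}
\fint_B|\nabla(u-v)|\le C\big(\lambda(B)b(B)+\E(B)\big),\\
\sup_{\frac12B}\big(|\nabla v|+r|\nabla^2v|\big)\le C\big(\lambda(B)+\E(B)\big).
\end{gather*}
\end{lemma}

\begin{proof}
We may assume $\lambda=\lambda(B)>0$. Put $\Gamma=G/\lambda$, $J_a=G^{p-2}\langle\nabla u,X_a(u)\rangle$ and $c_a=Y_a(u_B)$. By \eqref{eq:frame} we have $G^{p-2}\nabla u=\sum_aJ_aY_a(u)$. So \eqref{C} gives $\Delta u=\Div W$, where
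\[
W=(1-\Gamma^{p-2})\nabla u+\lambda^{2-p}\sum_a\big(J_a(Y_a(u)-c_a)+R_ac_a\big).
\]
For $p$ close to $2$ and all $\Gamma\ge0$ we have
\begin{equation}\label{eq:elem}
|1-\Gamma^{p-2}|\,\Gamma\le C(p-2)(1+\Gamma^{q/\ell}).
\end{equation}
Hence
\[
|W|\le C(p-2)\lambda(1+\Gamma^{q/\ell})+C\lambda\Gamma^{p-1}|u-u_B|+C|R|.
\]
Since $\fint_B\Gamma^q=1$ and $\frac{p-1}q+\frac1\kappa\le\frac1\ell$, H\"older's inequality gives $(\fint_B|W|^\ell)^{1/\ell}\le C(\lambda b+\E)$. The $W^{1,\ell}$ estimate for the Dirichlet problem proves the first claim. The second follows from it by interior estimates, as $b\le C$.
\end{proof}

\begin{lemma}\label{lem:mod}
Let $B$ have radius $r$, let $2B\subset U$ and $\lambda=\lambda(2B)$. For $0<4\rho'\le\rho\le r$,
\[
\fint_B\big|\nabla u(x)-(\nabla u)_{B_{\rho'}(x)}\big|\,dx\le C\Big(\frac{\rho'}\rho+(\rho\lambda)^{q-1}\Big)\lambda+C\E(2B).
\]
\end{lemma}

\begin{proof}
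Cover $B$ by balls $\frac14B'$, where the $B'\subset2B$ have radius $\rho$ and bounded overlap. By \eqref{eq:b} we have $b(B')\le C(\rho\lambda(B'))^{q-1}$. By Lemma \ref{lem:comp} the integral over $\frac14B'$ is thus at most
\[
C|B'|\Big(\frac{\rho'}\rho\lambda(B')+\rho^{q-1}\lambda(B')^q+\E(B')\Big).
\]
Now sum over $B'$ and use H\"older's inequality.
\end{proof}

Together with \eqref{eq:elem} this gives a compactness statement.
\begin{itemize}
\item[(K)] If \eqref{C} holds as above, $G_k$ is bounded in $L^q$ and $H_k\to0$ in $L^q$, then a subsequence converges in $W^{1,1}_\loc$ to a map $u_0$ with $\Div\langle\nabla u_0,X_a(u_0)\rangle=0$.
\end{itemize}
In particular the weak limit of an admissible sequence is weakly harmonic, and the gradients converge in measure. We can now locate the energy.

\begin{lemma}\label{lem:loc}
Let $U'\Subset U$. There are $K$ and $C$ such that for every small $\gamma>0$ there are sets $Z_k^\gamma\subset U'$ with $\limsup_k\int_{Z_k^\gamma}G^p\le C\gamma$ and with the following property. For each $x\in U'\setminus Z_k^\gamma$ with $G(x)>K$,
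\begin{enumerate}[label=(\roman*),leftmargin=*]
\item there is a ball $B_r(x)\subset U$ with
\[
b(B_r(x))\ge\gamma/C,\qquad\gamma/(Cr)\le G(x)\le C\lambda(B_r(x));
\]
\item there is $\rho'$ with
\[
\gamma^5/C\le\rho'G(x)\le C\gamma^5,\qquad|\nabla u(x)-(\nabla u)_{B_{\rho'}(x)}|\le\gamma G(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\Lambda_0\ge1$ with $\lambda(B)<\Lambda_0$ for all balls of radius at least $\operatorname{dist}(U',\partial U)/20$. Let $K=C_1\Lambda_0$, with $C_1\ge1$ fixed below. For $\Lambda\in\{\Lambda_0,2\Lambda_0,4\Lambda_0,\dots\}$ let $E_\Lambda$ be the set of Lebesgue points $x\in U'$ of $G^q$ with
\[
C_1\Lambda<G(x)\le2C_1\Lambda,\qquad h(x)\le\gamma^2\Lambda .
\]
Almost every remaining point of $U'\cap\{G>K\}$ satisfies $G\le2C_1\gamma^{-2}h$. These points carry energy $o(1)$, and we put them into $Z^\gamma_k$.

Each $x\in E_\Lambda$ is the centre of a largest ball with $\lambda(B)=\Lambda$. By Vitali's lemma there are disjoint such balls $B_i$, of radii $r_i$, for which the $5B_i$ cover $E_\Lambda$. They satisfy $20B_i\subset U$ and
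\[
\lambda(10B_i)\le\Lambda,\qquad\E(10B_i)\le\gamma^2\Lambda,\qquad\sum_i|B_i|\le|\{f\ge\Lambda\}| .
\]

Suppose $b(10B_i)<\gamma$. Lemma \ref{lem:comp} on $10B_i$ gives $\fint|\nabla(u-v)|\le C\gamma\Lambda$, and $|\nabla v|\le C\Lambda$ on $5B_i$. If $C_1$ is large, then $|\nabla(u-v)|\ge\Lambda$ on $E_\Lambda\cap5B_i$. This set therefore has measure at most $C\gamma|B_i|$, and we put it into $Z_k^\gamma$.

Suppose $b(10B_i)\ge\gamma$. Then $r_i\Lambda\ge\gamma/C$ by \eqref{eq:b}, so (i) holds on $E_\Lambda\cap5B_i$ with $r=15r_i$. Apply Lemma \ref{lem:mod} to $5B_i$ with $\rho=\gamma^3/\Lambda$ and $\rho'=\gamma^5/\Lambda$. As $q-1\ge\frac23$, its right side is at most $C\gamma^2\Lambda$. So (ii) holds on $E_\Lambda\cap5B_i$ outside a set of measure $C\gamma|B_i|$, which we put into $Z_k^\gamma$.

The sets removed in these two cases carry energy at most
\[
C\gamma\sum_\Lambda\Lambda^p|\{f\ge\Lambda\}|\le C\gamma\int f^p\le C\gamma .\qedhere
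\]
\end{proof}

\section{Energy identity on normal discs}\label{sec:disc}

Let $e_0>0$ be a lower bound for the energy of non-trivial harmonic spheres in $N$ \cite{SU}. We write points as $(y,z)\in\R^{m-2}\times\R^2$. If $m=2$ the variable $y$ is absent.

\begin{proposition}\label{prop:disc}
Consider an admissible sequence on $U=B_{10}$ with Euclidean limit metric, such that $u_k$ converges weakly to a constant $u_\infty$ and
\[
\tfrac12G_k^{p_k}dx\rightharpoonup\theta\,\Hm\llcorner\{z=0\},\qquad\theta>0 .
\]
Let $A_k\subset B_1^{m-2}$ satisfy $\inf_k|A_k|>0$. Along a subsequence there are $y_k\in A_k$, non-trivial harmonic spheres $\omega^1,\dots,\omega^{j_0}$, and $z_k^j\to0$, $t_k^j\to0$ satisfying \eqref{eq:tree}, such that $w_j=\lim_k(t_k^j)^{2-p_k}\in[1,\infty)$ and
\[
\theta=\sum_jw_jE_0[\omega^j],\qquad\int_{D_1}|\nabla\Psi_k|^2\to0 .
\]
Here $\Psi_k$ is given by \eqref{eq:rem} with $u_\infty$ in place of $u_0(x)$. If $G_k^{p_k}-G_k^2\to0$ in $L^1$, we can arrange that all $w_j=1$.
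\end{proposition}

\begin{proof}
\emph{Step 1: the energy of the slices.} Use \eqref{S} with $\xi=\zeta\,z\cdot\partial_z$, where $\zeta\ge0$ is a cut-off function. Terms containing a factor $z$ vanish in the limit. What remains is the integral of $\zeta$ times
\[
2G^p-pG^{p-2}|\nabla_zu|^2=(2-p)G^p+pG^{p-2}(s_k^2+|\nabla_yu|^2),
\]
up to an error $o(1)$. Hence $G^{p-2}|\nabla_yu|^2\to0$ and $|\nabla_yu|^2\to0$ in $L^1(B_9)$.

Fix $0\le\chi\in C_c^1(D_3)$ with $\chi=1$ on $D_2$, and let $\Phi_k(y)=\frac12\int\chi G^p\,dz$. These non-negative functions converge as measures on $B_2^{m-2}$ to the constant $\theta$. By \eqref{S} with $\xi=\zeta(y)\chi(z)\partial_{y_i}$ and Cauchy--Schwarz,
\[
\Big|\int\Phi_k\nabla\zeta\Big|\le o(1)\|\zeta\|_{C^1}\qquad\text{for all }\zeta\in C_c^1(B_2^{m-2}).
\]
Allard's strong constancy lemma \cite{Al} says that these properties imply $\Phi_k\to\theta$ in $L^1(B_1^{m-2})$.

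\emph{Step 2: choice of the slice.} Define $h'$ from $|\nabla_yu|\mathbf 1_{B_9}$ as $h$ was defined from $H$. Take $Z_k^\gamma$ from Lemma \ref{lem:loc} with $U'=B_1^{m-2}\times D_1$, and let $\gamma$ run through the small powers of $1/4$. By Chebyshev's inequality we can choose $y_k\in A_k$ such that, with all functions evaluated at $(y_k,z)$,
\begin{gather}
\int_{D_2}f^p\le C,\qquad\int_{D_2}\big(h^2+h'^2+|z|^2G^p\big)\to0,\qquad\frac12\int_{D_1}G^p\to\theta,\label{eq:s1}\\
\limsup_k\int_{D_1}\mathbf 1_{Z_k^\gamma}G^p\le C\sqrt\gamma\qquad\text{for each such }\gamma .\label{eq:s2}
\end{gather}
For \eqref{eq:s2} we impose finitely many conditions for each $k$, with their number growing slowly. The excluded sets of $y$ have measures $O(\sqrt\gamma/C)$, and their sum is small if $C$ is large. We also require that $u_k(y_k,\cdot)$ has weak gradient $\nabla_zu_k$, and that $(y_k,z)$ is a Lebesgue point of $u_k$ for almost every $z$.

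By Cauchy--Schwarz, $\int_{B_1^{m-2}}\|h(y,\cdot)\|_{L^{2,1}}dy\le C\|h\|_{L^{2,1}}$. For a strongly admissible sequence we may therefore also require
\begin{equation}\label{eq:s3}
\|h(y_k,\cdot)\|_{L^{2,1}(D_2)}\to0 .
\end{equation}
Let $B$ be a ball of radius $r\le1$ centred on $\{y_k\}\times D_1$. Since $\lambda(B)\le f$ on $B$, and similarly for $h$ and $h'$, \eqref{eq:s1} gives
\begin{equation}\label{eq:s4}
r\lambda(B)\le C,\qquad r\E(B)+r\Big(\fint_B|\nabla_yu|^q\Big)^{1/q}=o(1).
\end{equation}

\emph{Step 3: the bubbles.} Let $x_k\in\{y_k\}\times D_1$ and $t_k\to0$. By \eqref{eq:s4} and (K), a subsequence of $\tilde u_k=u_k(x_k+t_k\cdot)$ converges in $W^{1,1}_\loc(\R^m)$ to a map $\omega=\omega(z)$ satisfying the conservation laws. At Lebesgue points we have $|u(x)-u_{B_r(x)}|\le Crf(x)$. So on compact sets $\tilde u_k(0,\cdot)$ is within $Cr$ in $L^2$ of its means over the balls $B_r(0,\cdot)$. It follows that $\tilde u_k(0,\cdot)\to\omega$ in $L^2_\loc(\R^2)$, and hence weakly in $W^{1,2}_\loc$. Thus $\omega$ is weakly harmonic with finite energy, and so is a smooth harmonic sphere \cite{He,SU}.

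If $\inf_kb(B_{t_k}(x_k))>0$, then $\omega$ is non-trivial, and the centres tend to $z=0$ by \eqref{eq:s1}. For any finite family of such bubbles satisfying \eqref{eq:tree}, expanding the square gives
\begin{equation}\label{eq:orth}
\int_{D_1}|\nabla\Psi_k|^2=\int_{D_1}|\nabla_zu_k|^2-2\sum_jE_0[\omega^j]+o(1).
\end{equation}
So the family has at most $C/e_0$ members. We add bubbles and pass to subsequences until no more can be added. Balls with $b\ge\gamma$ have radii tending to $0$, because $u_k\to u_\infty$. Maximality therefore means the following.
\begin{itemize}
\item[(M)] For each $\gamma>0$ there is $L$ such that, for large $k$, every ball $B_r(y_k,z)\subset U$ with $z\in D_1$ and $b\ge\gamma$ satisfies $L^{-1}\le r/t_k^j\le L$ and $|z-z_k^j|\le Lt_k^j$ for some $j$.
\end{itemize}
By H\"older's inequality,
\[
0<c\le\int_{D_{t_k^j}(z_k^j)}G^2\le C(t_k^j)^{2(p-2)/p}.
\]
So along a subsequence the weights $w_j$ exist and are finite.

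\emph{Step 4: the energy.} For fixed $L$ and large $k$ the sets
\[
\Omega_k^j(L)=\{z:\ |z-z_k^j|\le Lt_k^j,\ L^{-1}\le t_k^jG(y_k,z)\le L\}
\]
are disjoint, by \eqref{eq:tree}. The part of $D_1$ where $G\le K$ carries energy $o(1)$, by \eqref{eq:s1}. Every other point outside $Z_k^\gamma$ satisfies Lemma \ref{lem:loc}(i). By \eqref{eq:s4} and (M), it then lies in some $\Omega_k^j(L)$, with $L$ depending on $\gamma$ but not on $k$. So \eqref{eq:s2} gives
\begin{equation}\label{eq:outside}
\lim_{L\to\infty}\limsup_k\int_{D_1\setminus\bigcup_j\Omega_k^j(L)}G^p=0 .
\end{equation}

Now fix $L$. At points of $\Omega_k^j(L)$ outside $Z_k^\gamma$, Lemma \ref{lem:loc}(ii) holds with $\rho'/t_k^j\in[\gamma^5/(CL),CL\gamma^5]$. The means of the rescaled gradients over balls with these radii converge uniformly to those of $\nabla\omega^j$. At these points we therefore have
\[
t_k^jG(y_k,z)\le|\nabla\omega^j|\Big(\frac{z-z_k^j}{t_k^j}\Big)+C_L\gamma+o(1).
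\]
Using \eqref{eq:s2} and letting $\gamma\to0$, we obtain
\begin{equation}\label{eq:inside}
\limsup_k\int_{\Omega_k^j(L)}G^2\le2E_0[\omega^j].
\end{equation}

Since $G^2\le2G^p$, \eqref{eq:outside} and \eqref{eq:inside} give $\limsup_k\int_{D_1}G^2\le2\sum_jE_0[\omega^j]$. By \eqref{eq:orth} equality holds, and $\nabla\Psi_k\to0$ in $L^2(D_1)$. This forces $\int_{\Omega_k^j(L)}G^2\to2E_0[\omega^j]$ for each $j$, as first $k$ and then $L$ tend to infinity. On $\Omega_k^j(L)$ we have $G^{p-2}\to w_j$ uniformly. So \eqref{eq:s1} and \eqref{eq:outside} give $\theta=\sum_jw_jE_0[\omega^j]$.

Finally, if $G^p-G^2\to0$ in $L^1$, we add $\int_{D_1}|G^p-G^2|\to0$ to the requirements of Step 2. Then $\theta=\sum_jE_0[\omega^j]$ as well, so all $w_j=1$.
\end{proof}

\section{No neck property on normal discs}

The comparison estimate is quadratic in the gradient. This lets us pass from square summability over the scales to summability.

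\begin{lemma}\label{lem:decay}
There is $\vartheta\in(0,\frac12)$ with the following property. Let $x=(y,z)$, $r_i=\vartheta^ir_0$ and $B_i=B_{r_i}(x)\subset U$. Then
\begin{gather}
b_1(B_{i+1})\le\tfrac12b_1(B_i)+Cr_i\lambda(B_i)b(B_i)+Cr_i\E(B_i),\label{eq:d1}\\
\begin{gathered}
\sum_i(r_i\lambda(B_i))^2\le C\|f(y,\cdot)\|^2_{L^2(D_{r_0}(z))},\\
\sum_ir_i\E(B_i)\le C\|h(y,\cdot)\|_{L^{2,1}(D_{r_0}(z))}.
\end{gathered}\label{eq:d2}
\end{gather}
\end{lemma}

\begin{proof}
Take $v$ as in Lemma \ref{lem:comp} on $B=B_i$. The oscillation of $v$ on $\vartheta B$ is at most $C\vartheta\fint_B|v-u_B|$. Hence
\[
b_1(\vartheta B)\le C\vartheta b_1(B)+C\vartheta^{-m}\fint_B|u-v|.
\]
For small $\vartheta$, Poincar\'e's inequality and Lemma \ref{lem:comp} give \eqref{eq:d1}. For \eqref{eq:d2}, note that $f(y,\cdot)\ge\lambda(B_i)$ on the disjoint annuli $D_{r_i}(z)\setminus D_{r_{i+1}}(z)$. Similarly $h(y,\cdot)\ge\E(B_i)$ on $D_{r_i}(z)$, so $\E(B_i)$ is at most the value just below $\pi r_i^2$ of the decreasing rearrangement of $h(y,\cdot)$.
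\end{proof}

\begin{proposition}\label{prop:neck}
If the sequence in Proposition \ref{prop:disc} is strongly admissible, then $\|\Psi_k\|_{L^\infty(D_1)}\to0$.
\end{proposition}

\begin{proof}
Let $x_k=(y_k,z_k)$, $z_k\in D_1$, be Lebesgue points of $u_k$. It is enough to show that $\Psi_k(z_k)\to0$ along a subsequence. Let $B_i=B_{\vartheta^i}(x_k)$ and $\gamma\in(0,1)$.

Suppose $b(B_i)\le\gamma$ for all $i$ in a finite interval $I$, and put $S=\sum_Ib_1(B_i)$. By \eqref{eq:d1}, \eqref{eq:b} and H\"older's inequality,
\[
S\le\gamma+\tfrac12S+C\Big(\sum_Ib_1(B_i)^2\Big)^{\tau/2}\Big(\sum_I(r_i\lambda(B_i))^2\Big)^{1-\tau/2}+C\sum_Ir_i\E(B_i).
\]
By \eqref{eq:d2}, \eqref{eq:s1} and \eqref{eq:s3} this gives $S\le2\gamma+C(\gamma S)^{\tau/2}+o(1)$. Young's inequality then yields
\begin{equation}\label{eq:S}
\sum_I|u_{B_{i+1}}-u_{B_i}|\le CS\le C\gamma^{\tau/(2-\tau)}+o(1),
\end{equation}
uniformly in $I$.

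Pass to a subsequence such that $(z_k-z_k^j)/t_k^j\to\zeta_j\in\R^2\cup\{\infty\}$ for each $j$. Let $\mathcal J$ be the set of $j$ with $\zeta_j\ne\infty$, and take $L$ at least as large as in (M). For large $k$ the windows $[t_k^j/L,Lt_k^j]$, $j\in\mathcal J$, are disjoint by \eqref{eq:tree}. By (M) we have $b(B_i)\le\gamma$ whenever $\vartheta^i$ lies outside them. So \eqref{eq:S} controls the change of $u_{B_i}$ outside the windows, down to radius zero.

At the upper and lower ends of the $j$th window, the means $u_{B_i}$ approach $\omega^j(\infty)$ and $\omega^j(\zeta_j)$ respectively, as first $k$ and then $L$ tend to infinity. Also $u_{B_0}\to u_\infty$. Summing over all scales and letting $k\to\infty$, $L\to\infty$ and $\gamma\to0$, we find
\[
u_k(x_k)\to u_\infty+\sum_{j\in\mathcal J}\big(\omega^j(\zeta_j)-\omega^j(\infty)\big).
\]
This says that $\Psi_k(z_k)\to0$.
\end{proof}

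\section{Energy identity and no neck property in all dimensions}

It remains to show that the situation of Section \ref{sec:disc} arises at almost every point where energy is lost. For an admissible sequence we pass to a subsequence with
\[
\mu_k:=\tfrac12G_k^{p_k}dv_{g_k}\rightharpoonup\mu=\tfrac12(s^2+|\nabla u_0|^2)\,dv_g+\nu .
\]
The gradients converge in measure by (K). Hence $\nu\ge0$, and for all open $O\Subset U$ and all $K$,
\begin{equation}\label{eq:nu}
\nu(O)\le\liminf_k\mu_k(O\cap\{G_k>K\}).
\end{equation}
With $\mathbf B_r$ denoting geodesic balls and $c_m=|B_1^{m-2}|$, put
\[
\Theta_k(x,r)=\frac{\mu_k(\mathbf B_r(x))}{c_mr^{m-p_k}},\qquad\Theta(x,r)=\frac{\mu(\mathbf B_r(x))}{c_mr^{m-2}} .
\]
Let $\varrho$ be the distance to $x$, and let $\phi\in C^\infty_c([0,1))$ be non-increasing and equal to $1$ near $0$. Taking $\xi=\phi(\varrho/r)\varrho\nabla\varrho$ in \eqref{S}, we find that $I(r)=r^{p-m}\int\phi(\varrho/r)G^p$ satisfies
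\begin{equation}\label{eq:mono}
rI'\ge p\,r^{p-m}\int\frac\varrho r|\phi'|\,G^{p-2}|\partial_\varrho u|^2-Cr^2I-C_\phi r^{p-m}\sigma_k(\mathbf B_r(x)),
\end{equation}
where $C$ is controlled by the curvature of $g_k$.

Thus $e^{Cr^2}\Theta(x,r)$ is non-decreasing, and $\Theta(x)=\lim_{r\to0}\Theta(x,r)$ exists and is locally bounded. In type $\alpha$ the same monotonicity holds for $\Theta_k$. If $g$ is flat, $\Theta(x,\cdot)$ is itself non-decreasing. If it is moreover constant, then $\partial_\varrho u_k\to0$ in $L^2_\loc$ away from $x$.

\begin{lemma}\label{lem:zero}
For every admissible sequence, $\nu(\{\Theta=0\})=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a reduction.} Choose $\delta_0=\delta_0(m,N)\in(0,e_0]$ so small that a stationary harmonic map from $\R^m$ to $N$ with $\Theta(0,1)<\delta_0$ is smooth near $0$. This is possible by Bethuel's theorem \cite{Be}.

Let $A\subset\{\Theta=0\}$ be compact, let $A\subset U'\Subset U$, and let $\gamma$ be small. If $x$ satisfies Lemma \ref{lem:loc}(i), then $\Theta_k(x,Cr)\ge c\gamma^3$ by H\"older's inequality, and $r\le CG(x)^{-q/m}$. Fix $0<\delta<\min\{c\gamma^3,\delta_0\}$. By monotonicity there are a neighbourhood $O\subset U'$ of $A$ and $r_0>0$ such that $\Theta(x,r)$ is as small as we like, compared with $\delta$, for $x\in\bar O$ and $r\le2r_0$. Put
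\[
S_k=\{x\in O:\ \Theta_k(x,r)\ge\delta\text{ for some }r\le r_0\}.
\]
For large $K$ we have $O\cap\{G_k>K\}\subset Z_k^\gamma\cup S_k$. If $\mu_k(S_k)\to0$, then \eqref{eq:nu} gives $\nu(A)\le C\gamma$, and the lemma follows on letting $\gamma\to0$. In type $\alpha$, the monotonicity of $\Theta_k$ shows that $S_k$ is empty for large $k$. From now on we consider type $\var$.

\emph{Step 2: the induction.} Call a sequence \emph{$d$-invariant} if there are continuous, pointwise linearly independent vector fields $V_1,\dots,V_d$ with $du_k(V_i)\to0$ in $L^2_\loc$. A \emph{$d$-cone of density $\delta$} is a sequence of type $\var$ on $\R^m$, with Euclidean limit metric, such that $\Theta(0,\cdot)\equiv\delta$ and $\partial_1u_k,\dots,\partial_du_k\to0$ in $L^2_\loc$. We prove the following for $d=m-2,\dots,0$.
\begin{itemize}
\item[(a$_d$)] No $d$-cone has density in $(0,\delta_0)$.
\item[(b$_d$)] Every $d$-invariant sequence satisfies $\nu(\{\Theta<\delta_0\})=0$.
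\end{itemize}
The lemma follows from (b$_0$).

\emph{Proof of} (a$_{m-2}$). By \eqref{S} with $\xi=\zeta\partial_{y_i}$, the measure $\mu$ of an $(m-2)$-cone is invariant under translations in $y$. Since $\Theta(0,\cdot)\equiv\delta$, it equals $\delta\,\Hm\llcorner\{z=0\}$. If $\delta>0$, Proposition \ref{prop:disc} gives $\delta\ge e_0$.

(a$_d$) \emph{implies} (b$_d$). Blowing up slowly at a point with $0<\Theta(x)<\delta_0$ would give a $d$-cone of density $\Theta(x)$, so there are no such points. By Step 1 it remains to show that $\mu_k(S_k)\to0$. The measures
\[
\sigma_k'=\sigma_k+\Big(|R_k|^2+\sum_i|du_k(V_i)|^2\Big)dv_{g_k}
\]
tend to zero locally. By Besicovitch's covering theorem there are $\eta_k\to0$ such that all $x\in O$ outside a set of $\mu_k$-measure $o(1)$ satisfy
\begin{equation}\label{eq:good}
\sigma_k'(B_r(x))\le\eta_k\,\mu_k(B_r(x))\qquad\text{for all }r\le r_0 .
\end{equation}
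Suppose that for infinitely many $k$ some $x_k\in S_k$ satisfies \eqref{eq:good}. Let $r_k\le r_0$ be the largest radius with $\Theta_k(x_k,r_k)=\delta$. By the choice of $O$ we have $r_k\to0$, and $\Theta_k(x_k,r)\le\delta$ for $r_k\le r\le r_0$.

Rescale by $r_k$ in normal coordinates at $x_k$, rotated so that the $V_i(x_k)$ span $\R^d\times\{0\}$. By \eqref{eq:good} we obtain a sequence of type $\var$ on $\R^m$ with $\partial_1u_k,\dots,\partial_du_k\to0$. Its limit satisfies $\mu(\bar B_1)\ge c_m\delta$, and $\Theta(0,r)\le\delta$ for $r\ge1$. By monotonicity $\Theta(0,r)=\delta$ for all $r>1$. Blowing down slowly gives a $d$-cone of density $\delta$, contrary to (a$_d$). Hence $\mu_k(S_k)\to0$.

(b$_{d+1}$) \emph{implies} (a$_d$) \emph{for} $d\le m-3$. Take a $d$-cone of density $\delta\in(0,\delta_0)$. By monotonicity,
\[
\Theta(x,r)\le\lim_{r'\to\infty}\Theta(x,r')=\delta\qquad\text{for all }x\text{ and }r .
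\]
Since $d<m-2$, this gives $\mu(\R^d\times\{0\})=0$. By \eqref{eq:mono} the radial derivatives of $u_k$ tend to zero. So the sequence is $(d+1)$-invariant away from $\R^d\times\{0\}$, and (b$_{d+1}$) gives $\nu=0$. Thus $u_k\to u_0$ strongly in $W^{1,2}_\loc$, and $u_0$ is stationary harmonic by \eqref{S}. It is smooth near $0$ by the choice of $\delta_0$, which contradicts $\Theta(0)=\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:eps} and \ref{thm:alpha}]
By Lemma \ref{lem:adm} the sequence is strongly admissible in charts. So $u_0$ is weakly harmonic, and the energy densities converge to $\frac12|\nabla u_0|^2dv_g+\nu$. In the $\var$-case we use \eqref{eq:hyp} here once more.

Since $\Theta$ is bounded, $\nu$ vanishes on $\Hm$-null sets. The absolutely continuous part of $\mu$ has $(m-2)$-dimensional density zero at $\Hm$-almost every point. By Lemma \ref{lem:zero}, the $(m-2)$-dimensional density of $\nu$ therefore exists, and is positive and finite, $\nu$-almost everywhere. By Preiss's theorem \cite{Pr}, applied after embedding $M$ isometrically in Euclidean space, a measure with this property is rectifiable. That is, $\nu=\theta\,\Hm\llcorner\Sigma$ with $\theta>0$ and $\Sigma$ countably rectifiable.

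Next apply Lemma \ref{lem:decay} to $u_0$ itself, with $p=2$, $s=0$ and $R=0$. Since $b\le Cr\lambda$, we get $\sum_ib_1(B_i)<\infty$ at every point $(y,z)$ for which $f(y,\cdot)\in L^2$. So for almost every $y$, all points $(y,z)$ of the chart are Lebesgue points of $u_0$. This holds for each splitting of the coordinates. Up to a null set, $\Sigma$ is covered by countably many $C^1$ graphs over coordinate planes. Hence almost every $x\in\Sigma$ is a Lebesgue point of $u_0$.

Fix such a point $x$ at which $\nu$ has a tangent plane of multiplicity $\theta(x)$ and the absolutely continuous part of $\mu$ has density zero. Let $\rho_k\to0$ slowly, so that in particular $\rho_k^{p_k-2}\to1$. In normal coordinates the maps $u_k(\rho_k\cdot)$ form a strongly admissible sequence as in Proposition \ref{prop:disc}, with $u_\infty=u_0(x)$ and $\theta=\theta(x)$. Propositions \ref{prop:disc} and \ref{prop:neck} give the energy identity and the no-neck property. Scaling back does not change the weights, and in the $\var$-case these equal $1$ because $p_k=2$.

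If $\bar E_{\alpha_k}[u_k]-E_0[u_k]\to0$, then $0\le G_k^{p_k}-G_k^2\to0$ in $L^1(M)$. This convergence persists under slow rescaling, so we can arrange that all $w_j=1$. Finally $\theta\ge e_0$ almost everywhere on $\Sigma$, and so $\Hm(\Sigma)<\infty$.
\end{proof}

\section{Counterexamples to the energy identity in dimension at least three}

In the first example a line of bubbles rotates rapidly in the target, much like the $Q$-lumps of Leese \cite{Le}. The second is a lattice of small solitons of Skyrme type.

\begin{proof}[Proof of Theorem \ref{thm:ex}(a)]
Let $T^{m-2}=(\R/2\pi\mathbb Z)^{m-2}$, and let $Q(\varphi)$ be the rotation by $\varphi$ about the third axis of $\R^3$. Put $n=2k$, and define $\alpha=\alpha_k$ by $n^{2\alpha-2}=w+1/k$. Consider the maps
\[
u(y,z)=Q(ny_1)v(z),\qquad v\in W^{1,2\alpha}(S^2,S^2),\quad\deg v=1 .
\]
They are homotopic to the projection, because $n$ is even and $\pi_1(SO(3))=\mathbb Z_2$. Their energy per unit volume of $T^{m-2}$ is
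\[
e(v)=\frac12\int_{S^2}\Big(\big(1+|\nabla v|^2+n^2(1-v_3^2)\big)^\alpha-1\Big).
\]
Since $W^{1,2\alpha}(S^2)$ embeds compactly in $C^0$, there is a minimiser $v_k$. Let $u_k$ be the corresponding map.

The map $u_k$ is fixed by the action $u\mapsto Q(ny_1')u(y-y',z)$ of $y'\in T^{m-2}$, which preserves $\bar E_\alpha$. By averaging, its first variations in the target and in the domain vanish once they vanish on invariant fields. Variations along invariant fields stay in the class above. So $u_k$ is stationary $\alpha_k$-harmonic.

Since $|\nabla v|^2\ge2|\det dv|$ and $\deg v=1$,
\[
e(v_k)\ge\int_{S^2}|\det dv_k|\,\big(n^2(1-v_{k,3}^2)\big)^{\alpha-1}\ge n^{2\alpha-2}\int_{S^2}(1-x_3^2)^{\alpha-1}\to4\pi w .
\]
For the opposite bound, take a smooth map $V:\R^2\to S^2$ of degree one which equals the north pole outside a disc and has $E_0[V]\le4\pi+\delta$. In a conformal chart use the competitor $V(z/t)$, with $t=1/(n\log n)$. We have $t^{2-2\alpha}\to w$ and $nt\to0$, so its energy is at most $w(4\pi+\delta)+o(1)$. Hence $e(v_k)\to4\pi w$.

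In particular
\begin{equation}\label{eq:pot}
n^2\int_{S^2}(1-v_{k,3}^2)\le C .
\end{equation}
So the weak limit takes values in the two poles, and is therefore constant. By symmetry $\nu=dy\times\nu'$, with $\nu'(S^2)=4\pi w$. By Theorem \ref{thm:alpha} the measure $\nu'$ is a sum of atoms, and their masses are the values of $\theta$.

For any bubble in that theorem, \eqref{eq:tree} and \eqref{eq:pot} give $nt_k^j\le C$. Hence $w_j\ge w$. As $E_0[\omega^j]\ge4\pi$, there is exactly one atom and one bubble, with $w_1=w$ and $E_0[\omega^1]=4\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(b)]
Let $T^3=\R^3/\mathbb Z^3$ and $\delta=k^{-4}$. Since $W^{2,2}(T^3)$ embeds compactly in $C^0$, there is a minimiser $v_k$ of $\tilde E_\delta$ among maps $T^3\to S^3$ of degree one. It is stationary. Shrinking a fixed degree one map, constant outside a ball, to scale $\sqrt\delta$ shows that $\tilde E_\delta[v_k]\le C\sqrt\delta$. On the other hand $|\nabla v_k|^2=-\langle\Delta v_k,v_k\rangle\le|\Delta v_k|$, so
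\[
|S^3|\le\int_{T^3}|\nabla v_k|^3\le\int_{T^3}|\nabla v_k||\Delta v_k|\le\delta^{-1/2}\tilde E_\delta[v_k].
\]

Put $u_k(x)=v_k(kx)$ and $\var_k=k^{-6}$. Then $u_k$ is stationary $\var_k$-harmonic, and
\[
|S^3|\le\tilde E_{\var_k}[u_k]=k^2\tilde E_\delta[v_k]\le C .
\]
The energy densities are $\frac1k\mathbb Z^3$-periodic, so along a subsequence they converge to a positive multiple of the volume. Since $E_0[v_k]\to0$, Poincar\'e's inequality shows that a subsequence of $u_k$ converges in $L^2$ to a constant.

Finally regard $S^3$ as an equator of $S^4$, and extend $u_k$ to $T^m$ independently of the additional variables. The maps remain stationary $\var_k$-harmonic, and they are now null-homotopic.
\end{proof}

\end{document}
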